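\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of Efficient Equidistribution for Nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Leng's equidistribution theorem for multiparameter nilsequences. It covers every degree filtration and gives the same bounds, which are single exponential in the dimension. We pass to continuous time, where the refined bracket polynomial lemma can be replaced by the connectedness of a cube. The argument needs neither the geometry of numbers nor estimates for Weyl sums, and its inductive step has a single case.
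\end{abstract}

\maketitle

\section{Introduction}

Nilsequences are the obstructions to uniformity in the Gowers norms \cite{Gow01,GTZ12}, and most uses of this fact require a criterion for the average of a nilsequence to be small. Leibman \cite{Lei05} found a qualitative criterion, and Green and Tao \cite{GT12,GT14} made it quantitative. They showed that if a polynomial orbit $(g(n)\Gamma)_{n\le N}$ on a fixed nilmanifold is not $\delta$-equidistributed, then $\|\eta\circ g\|_{C^\infty[N]}\ll\delta^{-O(1)}$ for a nonzero horizontal character $\eta$ of size $\ll\delta^{-O(1)}$.

Tao and Ter\"av\"ainen \cite{TT21} followed the dimension through this argument and obtained bounds which are double exponential in it. Leng \cite{Len23a} removed one exponential, by restricting to vertical characters and finding many horizontal characters at once. His theorem underlies the quasipolynomial inverse theorem for the Gowers norms \cite{LSS24a} and the resulting bounds in Szemer\'edi's theorem \cite{LSS24b}. See \cite{Ter26} for a recent application to primes in short intervals. The purpose of this paper is to give a simpler proof of it.

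\subsection{Bracket polynomials and previous work}
The proof in \cite{Len23a}, of which \cite{Len23b} explains several special cases, begins with the van der Corput argument of \cite{GT12}. It then divides into two cases, according to whether the vertical frequency annihilates $[G_2,G,\dots,G]$. The first case rests on the \emph{refined bracket polynomial lemma}, which is proved, following a suggestion of Tao, with Minkowski's second theorem and generalized arithmetic progressions. The second case is reduced to the first by two factorizations and a passage to subprogressions. Both cases use Vinogradov-type lemmas, commutator identities, and a quantitative theory of Mal'cev bases for subgroups and quotients.

We keep the van der Corput construction of Green and Tao, and Leng's principle that the number of iterations should depend on the degree alone. We dispense with the bracket polynomial lemma, the case distinction, the Vinogradov-type lemmas, the subprogressions, and the construction of new Mal'cev bases. The outside inputs are the Baker--Campbell--Hausdorff formula, Cramer's rule, the Fej\'er kernel, and Haar measure.

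We understand that the preprint \cite{OAI26} uses a related step-lowering statement, phrased in the associated graded Lie algebra. We have not been able to compare our argument with its text, and we do not rely on it.

\subsection{Statement of the main theorem}
The terminology is recalled in Section~\ref{s:not}.

\begin{theorem}[Leng \cite{Len23a}]\label{t:main}
Let $0<\delta<1/10$ and $M\ge1$, and let $N_1,\dots,N_\ell$ be positive integers. Let $G/\Gamma$ be a nilmanifold of dimension $d$, step $s$, degree $k$ and complexity at most $M$, and let $g\colon\Z^\ell\to G$ be a polynomial sequence. Assume that
\[
\big|\mathbb{E}_{n\in[\vec N]}F(g(n)\Gamma)\big|\ge\delta
\]
for an $M$-Lipschitz vertical character $F$ of frequency $\xi\ne0$. Then, for some
\[
R\le (M/\delta)^{O_{k,\ell}(d^{O_{k,\ell}(1)})},
\]
either $\min_iN_i\le R$, or there are horizontal characters $\eta_1,\dots,\eta_r$ of size at most $R$, with $0<r\le\dim(G/[G,G])$, such that
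\begin{itemize}
\item $\|\eta_i\circ g\|_{C^\infty[\vec N]}\le R$ for every $i$, and
\item $\xi([\dots[[w_1,w_2],w_3],\dots,w_s])=0$ for all $w_1,\dots,w_s\in\bigcap_i\ker\eta_i$.
\end{itemize}
\end{theorem}

The statement in \cite{Len23a} also assumes that $|\xi|\le M/\delta$, which we shall not need.

\subsection{Discussion of the proof}
We deduce Theorem~\ref{t:main} from a statement about polynomial maps $g\colon\R^\ell\to G$, Theorem~\ref{t:curves} below. It says that if $\int F(g(t))\,dt$ is large, then $g$ stays near a rational subgroup $H$ of small height, and $F$ has nonzero mean on a translate of the closed orbit of $H$. For the qualitative theory of such maps, see \cite{Sha94} and \cite[Theorem 7.8]{BLM12}. There are three ingredients.

\begin{itemize}
\item \emph{Van der Corput's argument produces almost periods.} By induction, for many $h$ the pair $(g(t+h)\gamma_h,g(t))$ stays near one subgroup of $G\times G$, where $\gamma_h$ is a lattice element. As in Goursat's lemma, the second coordinate determines the first modulo a subgroup $W$. The second coordinate does not depend on $h$. So the difference of two such shifts is an almost period of $g$, modulo $W$ and the lattice.

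\item \emph{A map with many almost periods is essentially a linear map into an abelian group.} This is Proposition~\ref{p:periods}, which takes the place of the bracket polynomial lemma. It allows us to lower the degree of the filtration.

\item \emph{Sums are integrals.} A polynomial orbit lifts to a linear orbit on a larger nilmanifold. This idea goes back to Furstenberg \cite{Fur81} and Leibman \cite{Lei05}. We use a semidirect product as in \cite[Appendix C]{GTZ12}, in which the orbit extends to a flow.
\end{itemize}

Here is a model for the second point. Let $C\subset\R^d$ be a symmetric convex body, and suppose that $hX\in C+\Z^d$ for a proportion $\rho$ of the real numbers $h\in[0,1]$. Adding and subtracting such $h$ gives $hX\in RC+\gamma_h$ for \emph{every} $h\in[0,1]$, with $\gamma_h\in\Z^d$ and $R=O(1/\rho)$. If $h$ and $h'$ are close enough, then $\gamma_h-\gamma_{h'}\in3RC$. Walking from $0$ to $1$, we find that
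\[
X\in RC+\operatorname{span}(\Z^d\cap3RC).
\]
The whole rational subspace appears at once, and its height does not depend on the length of the walk.

\subsection{Organization of the paper}
Section~\ref{s:not} fixes notation. Section~\ref{s:periods} treats almost periods, Section~\ref{s:curves} proves the continuous theorem, and Section~\ref{s:sequences} deduces Theorem~\ref{t:main}. Appendix~\ref{s:aux} proves the routine lemmas used along the way.

\section{Notation and conventions}\label{s:not}

We write $e(x)=e^{2\pi ix}$ and $[\vec N]=\prod_i\{1,\dots,N_i\}$. The norm $|x|$ of a vector is its supremum norm, while $|\alpha|=\sum_i\alpha_i$ for a multi-index $\alpha$. Boxes have sides parallel to the axes.

\subsection{Nilmanifolds}
The terms in Theorem~\ref{t:main} have the same meaning as in \cite{Len23a}. We list the properties that we use.

The Lie group $G$ is connected and simply connected, and $G_{(s)}$ is the last nontrivial term of its lower central series. It has a filtration $G=G_0=G_1\supseteq G_2\supseteq\cdots$ with $[G_i,G_j]\subseteq G_{i+j}$ and $G_{k+1}$ trivial. Its Lie algebra has a basis $X_1,\dots,X_d$ whose structure constants are fractions with numerator and denominator of size at most $M$, and each $\log G_i$ is spanned by a final segment of this basis. Every $x\in G$ is uniquely $\exp(t_1X_1)\cdots\exp(t_dX_d)$. We put $\psi(x)=(t_1,\dots,t_d)$, and the lattice is $\Gamma=\psi^{-1}(\Z^d)$.

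An \emph{$M$-Lipschitz} function on $G/\Gamma$ satisfies $|F|\le M$ and $|F(ux\Gamma)-F(x\Gamma)|\le M|\psi(u)|$. It is a \emph{vertical character} of frequency $\xi$, where $\xi\colon G_{(s)}\to\R$ is a continuous homomorphism, if $F(zx\Gamma)=e(\xi(z))F(x\Gamma)$ for $z\in G_{(s)}$. A \emph{horizontal character} is a homomorphism $\eta(x)=m\cdot\psi(x)$ with $m\in\Z^d$, and its \emph{size} is $|m|$. A \emph{polynomial sequence} is a product $g(n)=\prod_\alpha x_\alpha^{\binom n\alpha}$ with $x_\alpha\in G_{|\alpha|}$. Finally,
\[
\Big\|\sum_\alpha c_\alpha\tbinom n\alpha\Big\|_{C^\infty[\vec N]}=\max_{\alpha\ne0}\vec N^\alpha\|c_\alpha\|_{\R/\Z}.
\]

\subsection{Logarithmic coordinates}
We identify each simply connected nilpotent Lie group with its Lie algebra by the exponential map. The product is then $xy=x+y+\frac12[x,y]+\cdots$, the identity is $0$, and $\Ad(x)y=xyx^{-1}=e^{\ad x}y$. Apart from lattices, all subgroups will be connected, so they are the same as subalgebras. If $W$ is a normal subgroup of $K$, then $xW=x+W$ for $x\in K$. If moreover $[x,y]\in W$, with $x,y\in K$, then $xy\equiv x+y\pmod W$.

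A subspace of $\R^d$ has \emph{height} at most $Q$ if it is spanned by integer vectors of norm at most $Q$. Let $C_D$ be a common denominator for the coefficients of the brackets of length at most $D$ in the Baker--Campbell--Hausdorff formula.

\begin{definition}[Integral filtrations]
Let $D\ge1$ and $d,Q\ge2$. An \emph{integral filtration} $G_\bullet$ with parameters $(D,d,Q)$ consists of
\begin{itemize}
\item a Lie bracket of step at most $D$ on $\R^d$, with structure constants in $C_D\Z\cap[-Q,Q]$, and
\item subgroups $G=G_0=G_1\supseteq G_2\supseteq\cdots$ of $\R^d$, of height at most $Q$, with $[G_i,G_j]\subseteq G_{i+j}$ and $G_{D+1}=0$.
\end{itemize}
The set $\Lambda=\Z^d$ is then a discrete subgroup.
\end{definition}

We allow $G\ne\R^d$, so that passing to a subgroup requires no change of coordinates.

\begin{definition}[Curves]
A \emph{curve} adapted to $G_\bullet$ is a map $g\colon\R^\ell\to G$ of the form $g(t)=\sum_{\alpha\ne0}t^\alpha g_\alpha$ with $g_\alpha\in G_{|\alpha|}$. It is a curve \emph{in} $H$ if its values lie in $H$.
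\end{definition}

Note that $g(0)=0$. Curves form a Lie algebra under the pointwise bracket, and hence a group under the pointwise product.

\subsection{Asymptotic notation}
Implied constants may depend on $D$ and $\ell$. A quantity is \emph{bounded} if its size is at most $Q^{d^{O(1)}}$, and $X\lesssim Y$ means that $X\le RY$ with $R$ bounded. If $R$ is bounded then so is $(dR)^{d^{O(1)}}$. We may therefore double $d$, or replace $Q$ by a bounded quantity, $O(1)$ times without changing the meaning of the word.

A curve is bounded if its coefficients are. For a subgroup $H$, we write $x\in BH$ if $x=by$ with $b$ bounded and $y\in H$.

We often use the following consequence of Lagrange interpolation. For a polynomial of degree $O(1)$ on $\R^\ell$ with values in a seminormed space, the largest coefficient and the supremum over $|t|\le1$ are comparable up to a factor $O(1)$. In particular, if such a polynomial is bounded for $|t|\le1$, then it is bounded for $|t|\lesssim1$.

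\section{Curves with many almost periods}\label{s:periods}

We start with Ruzsa's covering argument (see \cite[Lemma 2.14]{TV06}), carried out in a connected set.

\begin{lemma}\label{l:cover}
If $E\subseteq[-1,1]^\ell$ has measure $\rho>0$, then each point of $[-1,1]^\ell$ is a sum of $O(1/\rho)$ elements of $E-E$.
\end{lemma}

\begin{proof}
At the cost of halving $\rho$, we may take $E$ compact. Choose a maximal family of points $x_1=0,x_2,\dots,x_m$ of the cube for which the sets $x_i+E$ are disjoint. Then $m=O(1/\rho)$, and the compact sets $x_i+(E-E)$ cover the cube. Since the cube is connected, the graph joining two of these sets when they meet is connected. Along an edge, $x_i-x_j$ is a sum of two elements of $E-E$. Hence $2m$ summands suffice.
\end{proof}

Fix an integral filtration $G_\bullet$ and subgroups $W\subseteq K\subseteq G$ of bounded height, with $W$ normal in $K$. For $x\in K$ put $\|x\|=\dist(x,W)$. By choosing shortest representatives modulo $W$, we see that $\|[x,y]\|\lesssim\|x\|\|y\|$. In the same way, Lemma~\ref{l:product} shows that a product of boundedly many elements with $\|x\|\lesssim1$ again has this property.

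\begin{definition}[Almost periods]
Let $a$ be a curve in $K$. We call $h\in\R^\ell$ an \emph{$R$-almost period} of $a$ modulo $W$ if, for some $\gamma\in\Lambda\cap K$, the polynomial
\[
p_{h,\gamma}(t)=a(t+h)\,\gamma\,a(t)^{-1}
\]
satisfies $\|p_{h,\gamma}(t)\|\le R$ for all $|t|\le1$.
\end{definition}

\begin{proposition}\label{p:periods}
Let $a$ be a curve in $K$, and let $E\subseteq[-1,1]^\ell$ have measure $\gtrsim1$. Suppose that each element of $E-E$ is an $R$-almost period of $a$ modulo $W$, where $R\lesssim1$. Then there are a subgroup $A$ of bounded height with
\[
[A,A]\subseteq W\subseteq A\subseteq K,
\]
a bounded curve $\eps$, and a curve $b$ in $A$, such that $a=\eps b$ and $b_\alpha\in W$ for all $|\alpha|\ge2$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Every shift is an almost period.} We have
\[
p_{h+h',\gamma\gamma'}(t)=p_{h,\gamma}(t+h')\,p_{h',\gamma'}(t).
\]
Given $|h|\le1$, write $h$ as a sum of boundedly many elements of $E-E$ by Lemma~\ref{l:cover}, and expand using this identity. Each factor is evaluated at a bounded point, so it has bounded seminorm. We obtain $\gamma_h\in\Lambda\cap K$, where we may take $\gamma_0=0$, such that
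\begin{equation}\label{e:allperiods}
\|a(t+h)\gamma_ha(t)^{-1}\|\lesssim1\qquad(|h|,|t|\le1).
\end{equation}

\textbf{Step 2: The $\gamma_h$ lie in a subgroup on which $a$ acts boundedly.} For $h,h'$ in the cube,
\[
\Ad(a(t))(\gamma_h^{-1}\gamma_{h'})=p_{h,\gamma_h}(t)^{-1}\cdot a(t+h)a(t+h')^{-1}\cdot p_{h',\gamma_{h'}}(t).
\]
By uniform continuity, the middle factor has norm at most $1$ for all $|t|\le1$ once $|h-h'|$ is small enough. How small does not matter. For such $h,h'$, the element $\gamma_h^{-1}\gamma_{h'}$ lies in
\[
S=\{\sigma\in\Lambda\cap K:\ \|\Ad(a(t))\sigma\|\le R'\text{ for all }|t|\le1\},
\]
with a suitable $R'\lesssim1$. Let $L$ be the subalgebra generated by $S$ and $W$. Walking from $0$ to $h$ in small steps shows that $\gamma_h\in L$ for all $|h|\le1$.

Taking $t=0$ gives $\|\sigma\|\le R'$ for $\sigma\in S$. So each element of $S$ differs from a bounded element of $S$ by a vector in $\Lambda\cap W$. Thus $L$ is spanned by $W$ and the brackets of length between $1$ and $D$ of bounded elements of $S$. As $\Ad(a(t))$ respects brackets, $L$ has a basis of bounded integer vectors $y_i$ with $\|\Ad(a(t))y_i\|\lesssim1$. Expanding a shortest representative of $y$ in this basis (Lemma~\ref{l:linear}), we get
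\begin{equation}\label{e:Ad}
\|\Ad(a(t))y\|\lesssim\|y\|\qquad(y\in L,\ |t|\le1).
\end{equation}

\textbf{Step 3: Moving $a$ into the center of $L/W$.} The estimates \eqref{e:allperiods} and \eqref{e:Ad}, and the desired conclusion, are unaffected when $a$ is multiplied on the left by a bounded curve in $K$. Setting $t=0$ in \eqref{e:allperiods} gives $a(h)\in BL$ for $|h|\le1$. By Lemma~\ref{l:factor}(ii), we may therefore assume that $a$ is a curve in $L$.

Now $\Ad(a(t))$ preserves $L$, and
\[
\ad a(t)=\sum_{m=1}^{D}\frac{(-1)^{m-1}}m\big(\Ad(a(t))-1\big)^m.
\]
Hence \eqref{e:Ad} gives $\|[a(t),y_i]\|\lesssim1$ for $|t|\le1$. Put
\[
A=\{x\in L:[x,L]\subseteq W\}.
\]
This is an ideal of $L$ with $[A,A]\subseteq W\subseteq A$. It is cut out of $L$ by the equations $\omega\cdot[x,y_i]=0$, where $\omega$ runs over a bounded integer basis of $W^\perp$. These equations have bounded integer coefficients, and $a(t)$ satisfies them up to a bounded error. By Lemma~\ref{l:linear}, $A$ has bounded height and $\dist(a(t),A)\lesssim1$. Since $A$ is normal in $L$, this means that $a(t)\in BA$. Using Lemma~\ref{l:factor}(ii) again, we may assume that $a$ is a curve in $A$.

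\textbf{Step 4: Removing the nonlinear terms.} Since $\gamma_h\in L$ and $a$ is central in $L/W$, the estimate \eqref{e:allperiods} now reads $\|a(t+h)-a(t)+\gamma_h\|\lesssim1$. Subtracting the cases $t=h$ and $t=0$, we find that
\[
a(2h)-2a(h)=\sum_\alpha(2^{|\alpha|}-2)h^\alpha a_\alpha
\]
has bounded seminorm for $|h|\le1$. So $\|a_\alpha\|\lesssim1$ for $|\alpha|\ge2$, and Lemma~\ref{l:factor}(i) finishes the proof.
\end{proof}

\section{Equidistribution for polynomial curves}\label{s:curves}

\begin{theorem}\label{t:curves}
Let $G_\bullet$ be an integral filtration with parameters $(D,d,Q)$. Let $F\colon G\to\mathbb{C}$ satisfy
\begin{equation}\label{e:test}
|F(x)|\le1,\qquad F(x\gamma)=F(x),\qquad|F(ux)-F(x)|\le Q|u|
\end{equation}
for all $u,x\in G$ and $\gamma\in\Lambda\cap G$. Suppose that $g$ is a curve and $I\subseteq[0,1]^\ell$ is a box with
\[
\Big|\int_IF(g(t))\,dt\Big|\ge\frac1Q.
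\]
Then there is a subgroup $H\subseteq G$ of bounded height such that
\begin{itemize}
\item[(a)] $g=\eps a$, where $\eps$ is a bounded curve and $a$ is a curve in $H$, and
\item[(b)] $\int_{H/(\Lambda\cap H)}F(xy)\,dy\ne0$ for some $x\in G$.
\end{itemize}
\end{theorem}

The quotient in (b) is compact by Lemma~\ref{l:domain}, and $dy$ is its invariant probability measure. By invariance, (b) has the following consequence:
\begin{equation}\label{e:eigen}
\text{if }z\in H\text{ and }F(xzy)=e(c)F(xy)\text{ for all }x,y\in G,\text{ then }c\in\Z.
\end{equation}
Note also that if $v\in G$ is bounded, then $F(v\,\cdot)$ satisfies \eqref{e:test} with a bounded constant in place of $Q$, because $vux=(\Ad(v)u)\,vx$.

\begin{proof}
We prove the theorem for functions $F$ invariant under $G_{j+1}$, by induction on $j=1,\dots,D$. For $j=D$ this is no restriction. Throughout, we use that $G_j$ is central modulo $G_{j+1}$.

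\textbf{Step 1: Fourier expansion.} Let $y_1,\dots,y_m$ be a basis of $G_j$ consisting of integer vectors of norm at most $Q$, and put $z(\theta)=\sum_i\theta_iy_i$. For each $x$, the function $\theta\mapsto F(z(\theta)x)$ is $\Z^m$-periodic, with Lipschitz constant at most $dQ^2$. Its Fej\'er mean of order $R$ at $\theta=0$ gives
\[
F(x)=\sum_{\nu\in\Z^m,\ |\nu|<R}c_\nu F_\nu(x)+O\Big(\frac{d^2Q^2\log R}R\Big),\qquad
F_\nu(x)=\int_{[0,1]^m}F(z(\theta)x)e(-\nu\cdot\theta)\,d\theta,
\]
where $0\le c_\nu\le1$. A bounded $R$ makes the error at most $1/(2Q)$, and then $|\int_IF_\nu(g(t))\,dt|\gtrsim1$ for some $\nu$. The function $F_\nu$ is $G_{j+1}$-invariant and satisfies \eqref{e:test}. By Fubini's theorem, (b) for $F_\nu$ implies (b) for $F$. Replacing $F$ by $F_\nu$, we may assume that
\[
F(zx)=e(\zeta(z))F(x)\qquad(z\in G_j,\ x\in G),
\]
where $\zeta$ is the linear functional on $G_j$ with $\zeta(y_i)=\nu_i$. Since $F\ne0$, the functional $\zeta$ vanishes on $G_{j+1}$.

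\textbf{Step 2: The base case.} If $j=1$, then $\zeta$ is a homomorphism on $G$, and $F=F(0)e(\zeta)$. Also $\zeta(g(t))=c\cdot t$ for some $c\in\R^\ell$. The integral of $e(c\cdot t)$ over $I$ has size at most $1/|c|$, so $c$ is bounded. The subgroup $H=\ker\zeta$ has bounded height and satisfies (b) with $x=0$. If $\nu=0$ then $H=G$. Otherwise pick $\nu_i\ne0$, and note that $g(t)$ lies in the coset of $H$ containing $(c\cdot t/\nu_i)y_i$. In both cases $g(t)\in BH$ for $|t|\le1$, and Lemma~\ref{l:factor}(ii) gives (a). From now on $j\ge2$.

\textbf{Step 3: Van der Corput's argument.} This step follows \cite{GT12}. Expanding $|\int_IF(g(t))\,dt|^2$ shows that
\begin{equation}\label{e:vdc}
\Big|\int_{I\cap(I-h)}F(g(t+h))\overline{F(g(t))}\,dt\Big|\gtrsim1
\end{equation}
for a set of $h\in[-1,1]^\ell$ of measure $\gtrsim1$. Fix such an $h$. By Lemma~\ref{l:domain}, there is $\gamma_h\in\Lambda\cap G$ for which $v_h=g(h)\gamma_h$ is bounded. Put
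\[
g_h(t)=v_h^{-1}g(t+h)\gamma_h,\qquad F_h(x,y)=F(v_hx)\overline{F(y)},
\]
so that the integrand in \eqref{e:vdc} is $F_h(g_h(t),g(t))$. The subspaces
\[
G_i^\square=\{(x,y)\in G_i\times G_i:x-y\in G_{i+1}\}\qquad(i\ge1)
\]
form an integral filtration with parameters $(D,2d,Q)$, since $[x,x']-[y,y']=[x-y,x']+[y,x'-y']$.

The pair $(g_h,g)$ is a curve adapted to this filtration. Indeed, consider the Lie algebra of polynomials $\sum_\alpha t^\alpha p_\alpha$ with $p_\alpha\in G_{|\alpha|}$, constant terms allowed. Those with $p_\alpha\in G_{|\alpha|+1}$ for all $\alpha$ form an ideal. This ideal contains the constants and $g(\cdot+h)-g$, so it contains $g_h-g$. Finally, $g_h(0)=0$.

As $\zeta$ vanishes on $G_{j+1}$, the function $F_h$ is invariant under $G_j^\square$. The inductive hypothesis therefore supplies a subgroup $H\subseteq G\times G$ of bounded height, depending on $h$, with
\begin{equation}\label{e:pair}
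(g(t+h)\gamma_h,\ g(t))\in BH\qquad(|t|\le2).
\end{equation}
Define
\[
K=\{x:(x,y)\in H\text{ for some }y\},\qquad W=\{x:(x,0)\in H\}.
\]
Both have bounded height, and $W$ is normal in $K$. Applying \eqref{e:eigen} to $F_h$ and the real multiples of $(z,0)$, for $z\in W\cap G_j$, gives
\begin{equation}\label{e:kill}
\zeta(W\cap G_j)=0.
\end{equation}

\textbf{Step 4: Making $H$ independent of $h$.} We first arrange that $\gamma_h\in K$. Taking $t=-h$ in \eqref{e:pair} gives $\gamma_h\in BK$. By Lemma~\ref{l:domain}, $\gamma_h=\beta\kappa$ with $\kappa\in\Lambda\cap K$ and with $\beta\in\Lambda\cap G$ bounded. Replace $\gamma_h$ by $\gamma_h\beta^{-1}=\beta\kappa\beta^{-1}$, and replace $H$ by $(\beta,0)H(\beta,0)^{-1}$. This conjugates $K$ and $W$ by $\beta$, so now $\gamma_h\in\Lambda\cap K$, and \eqref{e:pair} still holds. The heights stay bounded because $\Ad(\beta)$ is a bounded integer matrix. Property \eqref{e:kill} persists because $\Ad(\beta)$ acts trivially on $G_j/G_{j+1}$.

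By Lemma~\ref{l:linear}, there are only boundedly many possibilities for $H$. Hence there is a single $H$ satisfying \eqref{e:kill} for which the set
\[
E=\{h\in[-1,1]^\ell:\ \eqref{e:pair}\text{ holds for some }\gamma_h\in\Lambda\cap K\}
\]
has measure $\gtrsim1$. Here the bound implicit in \eqref{e:pair} is fixed, so $E$ is a countable union of closed sets.

\textbf{Step 5: Finding almost periods.} Using \eqref{e:pair} for one $h\in E$, we get $g(t)\in BK$ for $|t|\le1$. By Lemma~\ref{l:factor}(ii), $g$ is a bounded curve times a curve $a$ in $K$. For $h,h'\in E$ and $|t|\le2$ we may then write
\[
(a(t+h)\gamma_h,\ g(t))=uy,\qquad(a(t+h')\gamma_{h'},\ g(t))=u'y',
\]
where $y,y'\in H$ and $u,u'\in K\times G$ are bounded. It follows that
\[
u^{-1}(x,0)u'=yy'^{-1}\in H,\qquad\text{where }x=a(t+h)\gamma_h\gamma_{h'}^{-1}a(t+h')^{-1}.
\]
The second coordinate of this element of $H$ is bounded. By Lemma~\ref{l:linear}, some bounded element of $H$ has the same second coordinate. Subtracting it shows that the first coordinate is within bounded distance of $W$. Since $W$ is normal in $K$, we conclude that $\dist(x,W)\lesssim1$. After the substitution $t\mapsto t-h'$, this says that $h-h'$ is an $R$-almost period of $a$ modulo $W$, with $R\lesssim1$.

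\textbf{Step 6: Lowering the degree.} Proposition~\ref{p:periods} now gives a subgroup $A$ of bounded height with $[A,A]\subseteq W\subseteq A$, and a factorization $g=\eps b$. Here $\eps$ is a bounded curve, and $b$ is adapted to the integral filtration
\[
A_1=A,\qquad A_i=W\cap G_i\quad(i\ge2).
\]
We have $|\eps(t)\eps(t_0)^{-1}|\lesssim|t-t_0|$ on the unit cube. Cut $I$ into boundedly many small boxes and freeze $\eps$ on each. By \eqref{e:test}, there are a box $I'$ and a point $t_0\in I'$ with
\[
\Big|\int_{I'}F(\eps(t_0)b(t))\,dt\Big|\gtrsim1.
\]
Since $j\ge2$, the function $F(\eps(t_0)\,\cdot)$ on $A$ is invariant under $A_j$ by \eqref{e:kill}. The inductive hypothesis gives a subgroup of $A$ of bounded height which satisfies (a) for $b$ and (b) for $F(\eps(t_0)\,\cdot)$. The same subgroup satisfies (a) for $g$ and (b) for $F$.

We applied the inductive hypothesis twice in succession, with dimension at most $2d$ and a bounded quantity in place of $Q$. As $j\le D$, all resulting bounds have the form $Q^{d^{O(1)}}$.
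\end{proof}

\section{Equidistribution for multiparameter nilsequences}\label{s:sequences}

We now prove Theorem~\ref{t:main}. In this section $D=2k$, and bounded means at most $(M/\delta)^{(d+1)^{O_{k,\ell}(1)}}$. We identify $G$ with $\R^d$ using linear coordinates in the basis $X_1,\dots,X_d$.

\subsection{Passing to a flow}
Let $P$ be the Lie algebra of polynomials $p(n)=\sum_\alpha n^\alpha p_\alpha$ on $\R^\ell$ with $p_\alpha\in G_{|\alpha|}$, constant terms allowed. It is a group under the pointwise product and contains each factor of $g$, so $g\in P$. Form the semidirect product
\[
\tilde G=P\oplus\operatorname{span}(Y_1,\dots,Y_\ell),\qquad[Y_i,p]=\partial_ip,\quad[Y_i,Y_j]=0.
\]
For $u\in\R^\ell$ put $T_u=\sum_iu_iY_i$. Taylor's formula gives $T_upT_u^{-1}=p(\cdot+u)$.

Let $\deg X_j$ be the largest $i$ with $X_j\in G_i$. Then $\tilde G$ has a basis of $O(d)$ vectors, namely the $Y_i$ and the $n^\alpha X_j$ with $|\alpha|\le\deg X_j$. Give $Y_i$ weight $1$, and give $n^\alpha X_j$ weight $2\deg X_j-|\alpha|$. The weights lie between $1$ and $2k$. If $\tilde G_i$ is the span of the basis vectors of weight at least $i$, then $[\tilde G_i,\tilde G_j]\subseteq\tilde G_{i+j}$. In particular $\tilde G$ is nilpotent, and each of its elements is uniquely a product $T_up$.

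The structure constants have a common denominator $q_0\le M^{d^3}$. Multiply every basis vector by $q=C_Dq_0q_1$, where $q_1$ comes from Lemma~\ref{l:malcev}. In the new basis, $\tilde G_\bullet$ is an integral filtration with parameters $(D,O(d),Q)$ for some bounded $Q$. The elements of its lattice $\Lambda$ are the products $T_m\lambda$ with $m\in q\Z^\ell$ and $\lambda\in\Lambda\cap P$. Each such $\lambda$ maps $\Z^\ell$ into $q\Z^d\subseteq\Gamma$.

Multiplying $g$ on the right by such a $\lambda$ changes neither the points $g(n)\Gamma$ nor the norms $\|\eta\circ g\|_{C^\infty[\vec N]}$. By Lemma~\ref{l:domain}, we may thus assume that $g$ is a bounded element of $P$.

Let $\phi(u)=\prod_i\max(0,1-2|u_i|)$, and define
\[
\tilde F(T_up)=\frac1M\sum_{n\in\Z^\ell}\phi(u-n)F(p(n)\Gamma).
\]
Then $|\tilde F|\le1$. The function $\tilde F$ is right $\Lambda$-invariant, since $T_upT_m=T_{u+m}\,p(\cdot-m)$. For $w\in P$ we have
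\begin{equation}\label{e:left}
\tilde F(wT_up)=\frac1M\sum_{n\in\Z^\ell}\phi(u-n)F(w(n-u)p(n)\Gamma),
\end{equation}
and only a term with $|n-u|<1/2$ can contribute. By Lemma~\ref{l:malcev}, left multiplication by $w$ therefore changes $\tilde F$ by $\lesssim|w|$. Left multiplication by $T_v$ changes it by $O(|v|)$. An element $x$ with $|x|\le1$ equals $T_vw$ with $|v|,|w|\lesssim|x|$, so $\tilde F$ satisfies \eqref{e:test} with a bounded constant.

Put $u(t)=(2N_1t_1,\dots,2N_\ell t_\ell)$. The map $c(t)=g^{-1}T_{u(t)}g=\Ad(g^{-1})T_{u(t)}$ is linear in $t$, so it is a curve in $\tilde G$. On the box $I=\{t:\frac12\le 2N_it_i\le N_i+\frac12\text{ for all }i\}$ we have
\[
\int_I\tilde F(g\,c(t))\,dt=\frac1{4^\ell M}\,\mathbb{E}_{n\in[\vec N]}F(g(n)\Gamma).
\]
Apply Theorem~\ref{t:curves} to $\tilde F(g\,\cdot)$ and $c$. We obtain a subgroup $H\subseteq\tilde G$ of bounded height such that \eqref{e:eigen} holds for $\tilde F$, and
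\begin{equation}\label{e:flow}
T_ug\in BH\qquad\text{whenever }|u_i|\le N_i\text{ for all }i.
\end{equation}

\subsection{The horizontal characters}
Suppose that the homomorphism $T_up\mapsto u$ does not map $H$ onto $\R^\ell$. Then the image of $H$ is orthogonal to a bounded nonzero $m\in\Z^\ell$. By \eqref{e:flow}, $|m_i|N_i\lesssim1$ for all $i$, which gives the first alternative of Theorem~\ref{t:main}.

Otherwise there are $y_1,\dots,y_\ell\in P$ with $Y_i+y_i\in H$. By Cramer's rule, we may take their coefficients to be bounded rationals with a bounded common denominator. Put $H_0=H\cap P$, and note that
\begin{equation}\label{e:derivative}
p\in H_0\quad\Longrightarrow\quad\partial_ip+[y_i,p]=[Y_i+y_i,p]\in H_0.
\end{equation}
The subspace
\[
V=\{p(0):p\in H_0\}+[G,G]
\]
of $G$ has bounded height. Let $\eta_1,\dots,\eta_r$ be a bounded integer basis of its annihilator. Each $\eta_i$ vanishes on $[G,G]$, so it is a homomorphism and $\eta_i(x)=\sum_j\eta_i(X_j)\psi(x)_j$. Thus the $\eta_i$ are horizontal characters of bounded size, their common kernel is $V$, and $r\le\dim(G/[G,G])$.

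\subsection{The commutator condition}
Consider the vector space of real polynomials
\[
U=\{\xi\circ p:\ p\in H_0\text{ takes values in }G_{(s)}\}.
\]
Since $G_{(s)}$ is central, \eqref{e:derivative} shows that $U$ is closed under differentiation. If $U\ne0$, it therefore contains the constant $1/2$, say $\xi\circ p=1/2$. Every conjugate of $p$ in $\tilde G$ is a translate $p(\cdot+u)$. So \eqref{e:left} gives $\tilde F(xpy)=-\tilde F(xy)$ for all $x,y$, contrary to \eqref{e:eigen}. Hence $U=0$.

In an $s$-step group, an iterated commutator of $s$ elements equals the corresponding Lie bracket, and it depends only on the classes of these elements modulo $[G,G]$. Given $w_1,\dots,w_s\in V$, choose $p_i\in H_0$ with $p_i(0)\equiv w_i\pmod{[G,G]}$. Since $U=0$,
\[
\xi([\dots[w_1,w_2],\dots,w_s])=\xi\big([\dots[p_1,p_2],\dots,p_s](0)\big)=0.
\]
As $\xi\ne0$, this also shows that $V\ne G$, so $r>0$.

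\subsection{The smoothness condition}
Let $\eta$ be one of the $\eta_i$. The space $\{\eta\circ p:p\in H_0\}$ is closed under differentiation by \eqref{e:derivative}, and all its members vanish at $0$. It is therefore zero. Applying this to $[Y_i+y_i,Y_j+y_j]\in H_0$ gives $\partial_i(\eta\circ y_j)=\partial_j(\eta\circ y_i)$. Hence there is a polynomial $\rho$ of degree at most $k+1$ with $\rho(0)=0$ and
\[
\eta\circ y_i=\partial_i\rho\qquad(1\le i\le\ell).
\]
Its coefficients are bounded rationals with a bounded common denominator $q'$. We claim that $f=\eta\circ g-\rho$ is bounded on the box $|u_i|\le N_i$.

Form the semidirect product of $\operatorname{span}(Y_i)$ with the abelian Lie algebra of real polynomials of degree at most $k+1$, as before. The rules $p\mapsto\eta\circ p$ and $Y_i\mapsto Y_i$ define a homomorphism from $\tilde G$ to this group. The image of $H$ is spanned by the vectors $Y_i+\partial_i\rho=\Ad(-\rho)Y_i$, so it consists of the products $(-\rho)\,T_{u'}\,\rho$. Apply the homomorphism to \eqref{e:flow} and multiply on the right by $-\rho$. This gives
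\[
f(\cdot+u)\,T_u=T_u\,f=b\,T_{u'}
\]
for some $u'$ and some bounded $b$. Writing $b=wT_v$, we see that $f(\cdot+u)$ is the bounded polynomial $w$. Evaluating at $0$ proves the claim.

After rescaling the box to the unit cube, the claim shows that the coefficient of $n^\alpha$ in $f$ has size $\lesssim\vec N^{-\alpha}$. The same holds for the coefficient of $\binom n\alpha$, because $n^\beta$ is a combination of the $\binom n\alpha$ with $\alpha\le\beta$, with coefficients $O(1)$. Since $q'\rho$ takes integer values on $\Z^\ell$, we conclude that
\[
\|q'\eta\circ g\|_{C^\infty[\vec N]}=\|q'f\|_{C^\infty[\vec N]}\lesssim1.
\]
Replacing each $\eta_i$ by its multiple $q'\eta_i$ keeps the sizes bounded and does not change the common kernel. This proves Theorem~\ref{t:main}. \qed

\appendix

\section{Auxiliary lemmas}\label{s:aux}

The lemmas below are routine. Results of the same kind, in Mal'cev coordinates, appear in \cite{GT12} and in the appendices of \cite{Len23a}. In the first four we fix an integral filtration $G_\bullet$ with parameters $(D,d,Q)$.

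\begin{lemma}[Linear algebra]\label{l:linear}
Let $V,W\subseteq\R^d$ be subspaces of bounded height, and let $T$ be a matrix with $d$ columns, $d^{O(1)}$ rows and bounded integer entries.
\begin{itemize}
\item[(i)] The spaces $V+W$, $TV$, $V^\perp$, $V\cap\ker T$ and $V\cap W$ have bounded height.
\item[(ii)] Each $y\in TV$ equals $Tx$ for some $x\in V$ with $|x|\lesssim|y|$.
\item[(iii)] For $x\in V$ we have $\dist(x,V\cap\ker T)\lesssim|Tx|$ and $\dist(x,V\cap W)\lesssim\dist(x,W)$. The coordinates of $x$ in a bounded integer basis of $V$ have size $\lesssim|x|$.
\item[(iv)] For $R\ge1$, at most $(3R)^{d^2}$ subspaces of $\R^d$ have height at most $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a matrix with bounded integer entries and at most $d$ columns. Its minors are bounded integers. Cramer's rule, applied to a maximal nonsingular submatrix, shows that $\ker S$ has bounded height and that each $y$ in the image of $S$ has a preimage of norm $\lesssim|y|$.

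Let the columns of $Y$ be a bounded integer basis of $V$. Taking for $S$ the transpose of $Y$, the matrix $Y$, and the matrix $TY$ gives the assertions about $V^\perp$, about coordinates, and about $T$, respectively. For $V\cap W$, let the rows of $T$ be a bounded integer basis of $W^\perp$. The assertions about $V+W$ and the count (iv) are immediate.
\end{proof}

\begin{lemma}[Long products]\label{l:product}
The product $x_1\cdots x_m$ is a sum of $O(m^D)$ brackets of length at most $D$ in the $x_i$, with coefficients in a finite set of rationals depending only on $D$. In particular, it is bounded if $m$ and all the $x_i$ are bounded.
\end{lemma}

\begin{proof}
Expand the product in the free $D$-step nilpotent Lie algebra, and group the terms by the set of variables they involve. Each such set has at most $D$ elements. The terms belonging to a given set do not change when the other variables are set to zero, so they can be read off from a product of at most $D$ factors.
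\end{proof}

\begin{lemma}[Fundamental domain]\label{l:domain}
If $H$ is a subgroup of bounded height, then each $x\in H$ equals $v\gamma$ with $v\in H$ bounded and $\gamma\in\Lambda\cap H$.
\end{lemma}

\begin{proof}
The terms $H_{(i)}$ of the lower central series are spanned by brackets of basis vectors, so they have bounded height. If $x\in H_{(i)}$, round its coordinates in a bounded integer basis of $H_{(i)}$. This gives $x=v+\gamma$ with $v$ bounded and $\gamma\in\Lambda\cap H_{(i)}$, and then $v^{-1}x\gamma^{-1}\in H_{(i+1)}$. Repeat this for $i=1,\dots,D$.
\end{proof}

\begin{lemma}[Factorization]\label{l:factor}
Let $g$ be a curve and let $H\subseteq G$ be a subgroup of bounded height.
\begin{itemize}
\item[(i)] Suppose that $g$ is a curve in a subgroup $A$ with $[A,A]\subseteq H\subseteq A$. Let $m\ge1$, and suppose that $\dist(g_\alpha,H)\lesssim1$ for $|\alpha|\ge m$. Then $g=\eps a$ for curves $\eps,a$ in $A$, with $\eps$ bounded and $a_\alpha\in H$ for $|\alpha|\ge m$.
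\item[(ii)] If $g(t)\in BH$ for all $|t|\le1$, then $g=\eps a$ with $\eps$ a bounded curve and $a$ a curve in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $|\alpha|\ge m$, Lemma~\ref{l:linear}(iii) gives a bounded $\eps_\alpha$ with $g_\alpha-\eps_\alpha\in H\cap G_{|\alpha|}$. Then $\eps(t)=\sum_{|\alpha|\ge m}t^\alpha\eps_\alpha$ is a bounded curve in $A$, and $a=\eps^{-1}g$ is congruent to $g-\eps$ modulo $H$.

(ii) The subgroups $H^i=H+G_i$ have bounded height. They satisfy $H^1=G$, $H^{D+1}=H$ and $[H^i,H^i]\subseteq H^{i+1}$. Suppose that $g$ is a curve in $H^i$. If $g(t)=by$ with $b$ bounded and $y\in H$, then $b\in H^i$ and $g(t)\equiv b\pmod{H^{i+1}}$. So the values of $g$ on the unit cube, and hence its coefficients, are within bounded distance of $H^{i+1}$. By (i) with $m=1$, we can multiply $g$ on the left by a bounded curve to obtain a curve in $H^{i+1}$. This curve again satisfies the hypothesis of (ii). Repeat this for $i=1,\dots,D$.
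\end{proof}

\begin{lemma}[Mal'cev coordinates]\label{l:malcev}
In the setting of Section~\ref{s:sequences}, there is a bounded positive integer $q_1$ with $q_1\Z^d\subseteq\Gamma$. Moreover $|F(ux\Gamma)-F(x\Gamma)|\lesssim|u|$ for all $u,x\in G$.
\end{lemma}

\begin{proof}
We compute $\psi(x)$ in $k$ stages, starting from $x^{(1)}=x$. Given $x^{(i)}\in G_i$, let $t_j$ be its linear coordinates along the $X_j$ with $\deg X_j=i$. Put
\[
x^{(i+1)}=\Big(\prod_{\deg X_j=i}(t_jX_j)\Big)^{-1}x^{(i)},
\]
with the factors in increasing order of $j$. This lies in $G_{i+1}$, as $G_i/G_{i+1}$ is abelian. At the end we have $\psi(x)=(t_1,\dots,t_d)$.

By the expansion in Lemma~\ref{l:product}, each stage is a polynomial map of degree $O(1)$ without constant term, whose coefficients are bounded rationals with a bounded common denominator. The same is then true of $\psi$. If $q_1$ is its common denominator, then $\psi(q_1\Z^d)\subseteq\Z^d$. Also $|\psi(u)|\lesssim|u|$ for $|u|\le1$, which gives the second claim in that range. For $|u|>1$ it follows from $|F|\le M$.
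\end{proof}

\end{document}
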